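# Bootstrapping Kaplan–Meier Integrals on the Whole Line Without Tail Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite-sample coverage bound for a bootstrap of Kaplan–Meier integrals that assumes only independent censoring. The Bayesian bootstrap is applied to the sample padded with $r$ pseudo-observations of value zero. For every $\gamma<1/2$, its lower $(1-\alpha)$-limit for the mean lifetime, or for any nonnegative Kaplan–Meier integral, fails with probability at most $\alpha+A_\gamma r^{-\gamma}$. The constant depends on $\gamma$ alone: the sample size, the lifetime distribution and the censoring times are arbitrary. Under the usual square-integrability condition, the limit is asymptotically equivalent to the Wald limit on the whole line. Applications include the mean residual life, the Lorenz curve, the Gini index and comparisons of several samples.

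## 1 Introduction

This article asks what the bootstrap can guarantee for functionals of a whole survival curve when nothing is known about its tail. Let $T$ be a lifetime with survival function $S=1-F$. Besides the mean $\mathbb E T$, the standard examples are the mean residual life, the Lorenz curve and the Gini index,

$$
g(t)=\mathbb E[T-t\mid T>t],\qquad L(p)=\frac{1}{\mathbb ET}\int_0^pF^{-1}(u)\,du,\qquad \mathrm{Gi}=\frac1{\mathbb ET}\int_0^\infty S(1-S)\,dt .
$$

Gill (1983) and Ying (1989) proved weak convergence of the Kaplan–Meier estimator on the whole line. They assume $\int dF/G_-<\infty$, where $G$ is the censoring survival function. Stute (1995) and Akritas (2000) obtained central limit theorems for Kaplan–Meier integrals. Dobler (2016), extending Akritas (1986), showed that Efron's (1981) bootstrap is consistent on the whole line under Gill's condition. He deduced confidence regions for $g$, $L$ and $\mathrm{Gi}$ when the support is bounded.

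These results hold for one pair $(F,G)$ at a time, and their hypotheses concern the region where there are almost no data. The difficulty is real. Even without censoring, no informative upper confidence limit for an unbounded mean is valid for all distributions (cf. Bahadur and Savage, 1956). Lower limits are possible, however, because lifetimes are nonnegative. Gaffke (2005) proposed the Bayesian bootstrap of the sample with one zero adjoined, and Vlassis and Thomas (2026) proved that it is exactly valid. Ming et al. (2026) showed that it is efficient for bounded means. See Romano and Wolf (2000) for an earlier valid and efficient construction in the bounded case.

Less is known under censoring. The Bayesian bootstrap for censored data is due to Lo (1993). Pseudo-observations appear in the beta product procedure of Fay, Brittain and Proschan (2013) and in the imprecise Dirichlet process of Mangili et al. (2015). The fiducial method of Cui and Hannig (2019) is closely related. For general independent censoring, the published support for these methods is asymptotic or numerical; see Fay, Mateja and Grieco (2026). The finite-sample results of Bitouzé, Laurent and Massart (1999), Goldberg (2019) and Hultberg, Zachariah and Ribeiro (2026) concern bounded functionals and involve the censoring distribution.

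We show that the Bayesian bootstrap with $r$ pseudo-observations gives a lower limit $\underline\theta_\alpha$ for the mean lifetime $\theta$ with

$$
P(\underline\theta_\alpha>\theta)\le\alpha+A_\gamma r^{-\gamma},\qquad 0<\gamma<1/2,
$$

for all sample sizes, all lifetime distributions and all independent censoring times. There is no moment, support, continuity or censoring condition, and no central limit theorem need hold. The padding costs nothing to first order in the usual asymptotic regime. Together, these two facts give a lower limit for an unbounded mean lifetime that has guaranteed coverage and is asymptotically efficient. To our knowledge, no such limit was available for an unknown censoring distribution.

The proof compares the bootstrap with Gaffke's statistic for certain unobservable independent variables. The comparison error depends on the size of the risk sets only, however heavy the tails are.

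Section 2 defines the procedure and gives an exact representation of its error. Section 3 contains the main theorems, Section 4 the applications and Section 5 the limitations. The proofs are in the Appendix.

## 2 Preliminary Results

Let $(T_i,V_i)$, $i=1,\dots,n$, be i.i.d. copies of $(T,V)$, where $T\in(0,\infty)$ is a lifetime and $V\ge0$ is a value revealed at time $T$. The censoring times $C=(C_1,\dots,C_n)\in(0,\infty]^n$ are independent of these pairs and have an arbitrary joint law. We observe

$$
X_i=T_i\wedge C_i,\qquad \delta_i=\mathbf 1\{T_i\le C_i\},\qquad \delta_iV_i .
$$

The parameter is $\theta=\mathbb EV$. The choice $V=\varphi(T)$ gives $\int\varphi\,dF$. The value may also depend on a mark, such as the cause of failure.

Fix an integer $r\ge1$. Let $E_1,\dots,E_{n+r}$ be independent standard exponential weights, independent of everything else, and put $\Gamma=E_{n+1}+\dots+E_{n+r}$. The *padded bootstrap* is defined by

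$$
Y^*(t)=\Gamma+\sum_{i=1}^nE_i\mathbf 1\{X_i\ge t\},\qquad
S^*(t)=\prod_{s\le t}\Big(1-\frac{\sum_iE_i\delta_i\mathbf 1\{X_i=s\}}{Y^*(s)}\Big),
$$

$$
\theta^*=\sum_{i=1}^nE_i\delta_iV_i\,\frac{S^*(X_i-)}{Y^*(X_i)} .
$$

This is the weighted Kaplan–Meier integral of the sample together with $r$ fictitious individuals who stay at risk forever and have value zero. Let $P^*$ denote integration over the weights, and write $q_\alpha(Y)=\inf\{u:P^*(Y\le u)>\alpha\}$. The lower confidence limit is

$$
\underline\theta_\alpha=q_\alpha(\theta^*).
$$

Note that $\underline\theta_\alpha>\theta$ implies $P^*(\theta^*\le\theta)\le\alpha$.

We use the following theorem, here shifted and rescaled. It is also restated as Theorem 2.1 in Ming et al. (2026).

**Lemma 1** (Vlassis and Thomas, 2026). *Let $\beta>0$, and let $\zeta_1,\dots,\zeta_n\ge-\beta$ be independent, centred and independent of the weights. Then*

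$$
P\Big(P^*\Big(\sum_{i=1}^nE_i\zeta_i\le E_{n+1}\beta\Big)\le\alpha\Big)\le\alpha,\qquad 0\le\alpha\le1 .
$$

For the rest of this section, assume $\theta<\infty$ and condition on $C$. Label the individuals so that their censoring times are $c_1\le\dots\le c_n$, and put $c_0=0$. Let $m(t)=\mathbb E[V\mid T>t]$, with $m(t)=0$ if $S(t)=0$, and define the martingales

$$
M_i(t)=V_i\mathbf 1\{T_i\le t\}+m(t)\mathbf 1\{T_i>t\}.
$$

Write $s_k=S(c_k)$, $m_k=m(c_k)$ and $n_k=n-k+1$. Put

$$
\xi_{ik}=M_i(c_k)-M_i(c_{k-1}),\qquad Z_k=\sum_{i=k}^nE_i\xi_{ik}.
$$

The weight at risk in the $k$th period, its mean, and the weight censored at the end of that period are

$$
W_k=\Gamma+\sum_{i=k}^nE_i\mathbf 1\{T_i>c_{k-1}\},\qquad w_k=r+n_ks_{k-1},\qquad J_k=E_k\mathbf 1\{T_k>c_k\}.
$$

In particular $W_{n+1}=\Gamma$. Define two nondecreasing sequences by $a_0^*=a_0=0$ and

$$
a_1^*=\frac1{W_1},\quad a^*_{k+1}=a_k^*\Big(1+\frac{J_k}{W_{k+1}}\Big),\qquad
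a_1=\frac1{w_1},\quad a_{k+1}=a_k\Big(1+\frac{s_k}{w_{k+1}}\Big).
$$

Induction gives $a_k\le1/n_k$ for $k\le n$. Let $k(t)=1+\#\{i:c_i<t\}$, $a(t)=a_{k(t)}$ and $a^*(t)=a^*_{k(t)}$. Finally, put

$$
\beta^*=\sum_{k=1}^{n+1}(a_k^*-a_{k-1}^*)m_{k-1}=a_1^*\theta+\sum_{l=1}^n\frac{a_l^*m_lJ_l}{W_{l+1}},
$$

$$
\beta=\sum_{k=1}^{n+1}(a_k-a_{k-1})m_{k-1}=a_1\theta+\sum_{l=1}^n\frac{a_lm_ls_l}{w_{l+1}} .
$$

Part (a) of the next lemma is a weighted version of the Duhamel identity used by Gill (1983). Part (b) supplies the lower bound that Lemma 1 requires.

**Lemma 2.**

*(a) We have $\theta^*=\sum_iE_i\delta_iV_i\,a^*(T_i)$ and*

$$
\theta^*-\theta=\sum_{k=1}^na_k^*Z_k-\Gamma\beta^* .
$$

*(b) The variables $\zeta_i^V=\sum_{k\le i}a_k\xi_{ik}$ are independent and centred, and $\sum_ka_kZ_k=\sum_iE_i\zeta_i^V$. With $k=k(T_i)\wedge i$,*

$$
-\beta\ \le\ a_kM_i(c_k)-\beta\ \le\ \zeta_i^V\ \le\ a_kM_i(c_k).
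$$

*(c) The numbers $\mu_i^V=\mathbb E[a(T_i)\delta_iV_i]$ satisfy $\mu_i^V\le\beta$ and $\sum_i\mu_i^V=\theta-r\beta$.*

## 3 Main Results

Let $\tau\in(0,\infty]$ be any time such that $V=0$ almost surely on $\{T>\tau\}$. Define

$$
N=r+\#\{i:C_i\ge\tau\}\,P(T\ge\tau).
$$

This is the padding plus the expected number at risk at $\tau$, given $C$. The choice $\tau=\infty$ is always allowed and gives $N=r$.

**Theorem 1.** *For each $\gamma\in(0,1/2)$ there is a constant $A_\gamma$, depending only on $\gamma$, with the following property. For all $n,r\ge1$, all $\alpha\in[0,1)$, all laws of $(T,V)$ and all independent censoring times,*

$$
P(\underline\theta_\alpha>\theta\mid C)\le P\big(P^*(\theta^*\le\theta)\le\alpha\mid C\big)\le\alpha+A_\gamma N^{-\gamma}\le\alpha+A_\gamma r^{-\gamma}.
$$

Thus any sequence $r=r_n\to\infty$ gives asymptotic validity uniformly over the entire nonparametric model. If the expected number at risk at $\tau$ grows, then $r=1$ suffices, uniformly over all laws of the value.

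The second theorem shows that this protection has no first-order cost. Suppose that the $C_i$ are i.i.d. with survival function $G$, and put $H=SG$. Define

$$
\psi_i=\int_{(0,C_i]}\frac{dM_i(t)}{G(t-)},\qquad \sigma^2=\mathbb E\psi_1^2 .
$$

This is the usual influence function of the Kaplan–Meier integral.

**Theorem 2.** *Suppose that, for some $\varepsilon\in[0,1)$ and with the convention $0/0=0$,*

$$
\mathbb E\Big[\frac{V^2}{G(T-)\,H(T-)^{\varepsilon}}\Big]<\infty,\qquad r_n=O\big(n^{\varepsilon/(1+\varepsilon)}\big).\tag{3.1}
$$

*Then $\sigma^2<\infty$. If $\alpha_n\to\alpha\in(0,1)$ and $z_{1-\alpha}$ is the standard normal quantile, then*

$$
\underline\theta_{\alpha_n}=\theta+\frac1n\sum_{i=1}^n\psi_i-z_{1-\alpha}\frac{\sigma}{\sqrt n}+o_P(n^{-1/2}).\tag{3.2}
$$

*In particular, the coverage probability tends to $1-\alpha$ if $\sigma>0$.*

For $\varepsilon=0$ and bounded $V$, condition (3.1) follows from Gill's condition, and $r$ may be any fixed number. For $V=T$ with exponential lifetimes and exponential censoring, (3.1) holds with some $\varepsilon>0$ exactly when Gill's condition holds.

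The two theorems immediately give the following.

**Corollary 1.** *Let $r_n=\lceil\log(n+1)\rceil$ and $\alpha_n=\alpha-A_{1/3}r_n^{-1/3}$, and report the limit $0$ if $\alpha_n<0$. Then $\underline\theta_{\alpha_n}$ has coverage at least $1-\alpha$ for every $n$, every law of $(T,V)$ and all independent censoring times. It satisfies (3.2) whenever the censoring times are i.i.d. and the expectation in (3.1) is finite for some $\varepsilon>0$.*

**Remark 1.** Neither ingredient of the procedure can simply be dropped.

(a) Without padding, take uncensored Bernoulli values whose mean is close enough to one. The bootstrap limit then equals one, and exceeds $\theta$, with probability close to one.

(b) Theorem 1 is false for Efron's weights. Take uncensored Bernoulli values with mean $0.99/n$, let $r=o(n)$, and draw $n+r$ times from the padded sample. For large $n$, the resampled mean is at most $\theta$ only if every draw is a zero. If the sample contains at least three ones, this has probability at most $e^{-3}<0.05$. The lower 95% percentile limit therefore fails with asymptotic probability at least $P(\mathrm{Poisson}(0.99)\ge3)>0.078$, even if $r\to\infty$.

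## 4 Applications

### Lower Limits for the Mean Residual Life

Fix $t$ with $S(t)>0$. Given $C$ and the set $\{i:X_i>t\}$, the residual lifetimes $T_i-t$ in this set are i.i.d. with mean $g(t)$. They are censored at $C_i-t$. Applying the procedure to this subsample gives a lower limit for $g(t)$ with error probability at most $\alpha+A_\gamma r^{-\gamma}$. The bound does not depend on $t$, so it also holds where few individuals remain at risk.

### Confidence Limits for the Lorenz Curve and the Gini Index

For $x\ge0$, let $F_x^*$ be the distribution obtained from $1-S^*$ by placing the leftover mass $S^*(\infty)$ at $x$. Write $L_Q$ and $\mathrm{Gi}(Q)$ for the functionals of a distribution $Q$. For the point mass at zero, set $L_Q(p)=p$ and $\mathrm{Gi}(Q)=0$. Define

$$
\underline{\mathrm{Gi}}=\inf_{x\ge0}q_\alpha\big(\mathrm{Gi}(F_x^*)\big),\qquad
\overline L(p)=-\inf_{x\ge0}q_\alpha\big(-L_{F_x^*}(p)\big).
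$$

**Corollary 2.** *For every $F$ with finite mean, all independent censoring times and every $p\in(0,1)$, each of the events $\{\underline{\mathrm{Gi}}>\mathrm{Gi}(F)\}$ and $\{\overline L(p)<L_F(p)\}$ has probability at most $\alpha+A_\gamma r^{-\gamma}$.*

No density, variance or bounded support is needed. Informative limits in the opposite directions cannot be valid in this model. Moving an undetectably small mass far to the right drives $\mathrm{Gi}$ to one and $L(p)$ to zero.

### Two-Sided Intervals and Several Samples

Replace $T$ by $T\wedge\tau$ and suppose that $0\le V\le b$. Applying the procedure to $V$ and to $b-V$ gives a two-sided interval, with Theorem 1 holding in each tail. This covers the restricted mean survival time, the survival probability and cumulative incidence probabilities under competing risks. For a survival probability, continuous $F$ and $r=1$, the interval is that of Fay, Brittain and Proschan (2013).

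**Theorem 3.** *Consider $d$ independent samples as in Section 2, each bootstrapped with its own weights and padding. Put $\theta=\sum_j\theta_j$, $\theta^*=\sum_j\theta_j^*$ and $N=\min_jN_j$. Then Theorem 1 holds with a constant that depends only on $\gamma$ and $d$, and with $r=\min_jr_j$.*

Taking the values $V_1$ and $b-V_2$ gives confidence limits for differences of restricted means or of cumulative incidences. For differences of survival probabilities, it bounds the coverage error of the melded intervals of Fay, Proschan and Brittain (2015).

## 5 Discussion

Conditions such as Gill's determine whether the padded bootstrap is efficient. They play no role in its coverage bound. If censoring hides the tail, the lower limit is conservative, because the hidden mass is given the value zero.

Theorem 1 falls short of exact validity at the nominal level. Without censoring, Lemma 1 shows that the remainder can be omitted, already for $r=1$. We do not know whether this is true under censoring. A positive answer would contain the coverage conjecture of Fay, Brittain and Proschan (2013). The constant $A_\gamma$ can be computed from the proof, but we have not optimized it. Corollary 1 is therefore a theoretical guarantee rather than a practical level correction.

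Our limits concern one functional at a time. Simultaneous bands for the mean residual life that are valid over all distributions remain open. So does the extension to general multi-state models, where the weights $a_k$ need not be monotone.

# Appendix

We write $\|\cdot\|_p$ for the $L^p$ norm and $|\zeta|$ for the Euclidean norm of a vector. The symbol $\lesssim$ hides constants that depend only on the exponents in use and on $d$. For martingale differences $(d_k)$ and $p\ge2$ we use two inequalities of Burkholder (1966, 1973). If $(h_k)$ is predictable and $|h_k|\le1$, then

$$
\Big\|\sum_kh_kd_k\Big\|_p\lesssim\Big\|\sum_kd_k\Big\|_p. \tag{I}
$$

Moreover,

$$
\Big\|\max_j\Big|\sum_{k\le j}d_k\Big|\Big\|_p\lesssim\Big\|\sum_k\mathbb E[d_k^2\mid\mathcal F_{k-1}]\Big\|_{p/2}^{1/2}+\Big(\sum_k\mathbb E|d_k|^p\Big)^{1/p}. \tag{II}
$$

For independent summands, (II) is Rosenthal's inequality. Appendix A uses the auxiliary lemmata of Appendix B and the linearization of Appendix C.

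## A Proofs

**Proof of Lemma 2.** (a) Within $(c_{k-1},c_k]$, the risk set decreases only through failures. The product defining $S^*$ therefore telescopes. It gives $S^*(t-)/Y^*(t)=S^*(c_{k-1})/W_k$ on this interval, and

$$
S^*(c_k)=S^*(c_{k-1})\,\frac{W_{k+1}+J_k}{W_k}.
$$

The last identity also holds if the interval is empty. Hence $a_k^*=S^*(c_{k-1})/W_k$ for $k\le n+1$, which proves the first formula. Next,

$$
Z_k=\sum_{i\ge k}E_iV_i\mathbf 1\{c_{k-1}<T_i\le c_k\}+m_k(W_{k+1}+J_k-\Gamma)-m_{k-1}(W_k-\Gamma).
$$

Multiply by $a_k^*$ and sum over $k$ to obtain

$$
\sum_ka_k^*Z_k=\theta^*+S^*(c_n)m_n-\theta-\Gamma\sum_{k\le n}a_k^*(m_k-m_{k-1}).
$$

Since $S^*(c_n)=\Gamma a^*_{n+1}$, summation by parts turns the right side into $\theta^*-\theta+\Gamma\beta^*$.

(b) The $\xi_{ik}$ are martingale differences, and they vanish for $k>k(T_i)$. For $k=k(T_i)\wedge i$, summation by parts gives

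$$
\zeta_i^V=a_kM_i(c_k)-\sum_{l\le k}(a_l-a_{l-1})m_{l-1}.
$$

The last sum lies in $[0,\beta]$.

(c) We have

$$
\mu_i^V=\sum_{k\le i}a_k(s_{k-1}m_{k-1}-s_km_k)\le\sum_{k\le i}(a_k-a_{k-1})s_{k-1}m_{k-1}\le\beta .
$$

Use $n_ks_{k-1}=w_k-r$ and $a_kn_ks_k=a_{k+1}w_{k+1}-ra_k$. Then

$$
\sum_i\mu_i^V=\sum_{k\le n}(a_kw_km_{k-1}-a_{k+1}w_{k+1}m_k)+r\sum_{k\le n}a_k(m_k-m_{k-1})=\theta-r\beta. \qquad\square
$$

**Proof of Theorems 1 and 3.** Condition on all censoring times. The claim is trivial if $\theta=\infty$. Samples with $\theta_j=0$ may be omitted, and if none is left then $P^*(\theta^*\le\theta)=1$.

Put $\rho=(1/2-\gamma)/3$ and $t=8dN^{2\rho-1/2}$, so that $tN^\rho=8dN^{-\gamma}$. After enlarging the constant, we may assume that $N\ge6$, $N^\rho\ge2$ and $tN^\rho\le1/2$.

Apply Proposition 1 to each sample. Let $\zeta$ be the concatenation of the resulting vectors, and let $\beta$ and $\lambda$ be the largest of the $\beta_j$ and of the $\lambda_j$. Let $E_0$ be the first padding weight of a sample attaining $\beta$. Put

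$$
D=\sum_iE_i\zeta_i-E_0\beta,\qquad \Lambda=\lambda\vee|\zeta| .
$$

Proposition 1(a) gives $P(\theta^*-\theta>D+t\Lambda)\lesssim N^{-1}$. By Markov's inequality,

$$
P^*(\theta^*\le\theta)\ge P^*(D\le-t\Lambda)-N^{-1/2}\tag{A.1}
$$

outside a set of samples of probability $\lesssim N^{-1/2}$.

Under $P^*$, the variable $D$ has a log-concave density. Its mean is $\bar D=\sum_i\zeta_i-\beta$ and its standard deviation is $\varsigma=(|\zeta|^2+\beta^2)^{1/2}$. Let $u=\lambda N^{-\rho}$ and $\Sigma=\max(\varsigma,-\bar D)$. We claim that $\Sigma\ge u$ with high probability.

If $\beta\ge u$, this always holds. Otherwise $\beta<u\le\lambda/2$, and $\Sigma<u$ implies $|\zeta|\le u$ and $\sum_i\zeta_i\ge-u$. Apply Proposition 1(b) to a sample attaining $\lambda$, and then Lemma 4 to the whole vector $\zeta$. This gives

$$
P(\Sigma<u)\le4\exp(-N^\rho/32).
$$

Suppose that $\Sigma\ge u$. Since also $\Sigma\ge|\zeta|$, we have $\Sigma\ge\Lambda N^{-\rho}\ge2t\Lambda$. By Lemma 5, the density of $D$ is at most $6/\Sigma$ on $[-t\Lambda,0]$. Hence

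$$
P^*(-t\Lambda<D\le0)\le6tN^\rho=48dN^{-\gamma}.
$$

Combining this with (A.1), we have

$$
P^*(\theta^*\le\theta)\ge P^*(D\le0)-49dN^{-\gamma}
$$

outside a set of probability $\lesssim N^{-1/2}$. Lemma 1 applied to $P^*(D\le0)$ completes the proof. $\square$

**Proof of Theorem 2.** Note that $r=o(\sqrt n)$. Put

$$
\omega(t)=\mathbb E\Big[\frac{V^2}{G(T-)H(T-)^\varepsilon};\,T>t\Big].
$$

Condition (3.1) forces $V=0$ almost surely on $\{H(T-)=0\}$. We can therefore choose $t_0$ with $H(t_0-)>0$ and $\omega(t_0)$ as small as we wish.

Let $\nu$ be the measure with $\nu((s,t])=\mathbb E(M_1(t)-M_1(s))^2$. It satisfies $\nu((t,\infty))\le\mathbb E[V^2;T>t]$. The function $1/G_-$ is nondecreasing and left-continuous, so Fubini's theorem gives

$$
\sigma^2=\int\frac{d\nu}{G_-}\le\omega(0),\qquad \int_{(t_0,\infty)}\frac{d\nu}{G_-}\le\omega(t_0).
$$

*Step 1: the weights.* The variable $K_n=\max_{l\le n}nG(c_l)/n_l$ is $O_P(1)$. To see this, note that by the quantile transformation $G(c_l)$ is at most the $n_l$th smallest of $n$ uniform variables. Write these order statistics as ratios of sums of exponential variables and use the strong law.

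By Lemma 3, $\max_ka_k^*/a_k=O_P(1)$. For $k\ge2$ and $t\in(c_{k-1},c_k]$ we have $G(t-)\le G(c_{k-1})\le2K_nn_k/n$. Since $a_k\le1/n_k$, it follows that

$$
\sup_{0<t\le c_n}na^*(t)G(t-)=O_P(1).\tag{A.2}
$$

Let $\kappa=k(t_0)$, so that $n_\kappa/n\to G(t_0-)>0$. For $k\le\kappa\le n$,

$$
1\ge n_ka_k=\frac n{n+r}\prod_{l<k}\frac{1+s_l/w_{l+1}}{1+1/n_{l+1}}\ge\frac n{n+r}\Big(1-\frac{nr}{n_\kappa^2S(t_0-)}\Big).
$$

The right side tends to one. Together with Lemma 3 and the Glivenko–Cantelli theorem, this yields

$$
\sup_{0<t\le t_0}|na^*(t)G(t-)-1|\to0\quad\text{in probability}.\tag{A.3}
$$

*Step 2: the martingale term.* With $h=na^*-1/G_-$,

$$
\sqrt n\sum_ka_k^*Z_k-\frac1{\sqrt n}\sum_iE_i\psi_i=\frac1{\sqrt n}\sum_iE_i\int_{(0,C_i]}h\,dM_i .
$$

Include the weights and the censoring times in the initial $\sigma$-field. Then $h$ is predictable and the $M_i$ are orthogonal martingales.

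Fix $\eta>0$ and $K<\infty$. Replace $h(t)$ by zero wherever $|h(t)|G(t-)$ exceeds $\eta$ for $t\le t_0$, or exceeds $K$ for $t>t_0$. The modified expression has second moment at most $2\eta^2\sigma^2+2K^2\omega(t_0)$. By (A.2) and (A.3), the probability that the modification changes anything is small for large $K$ and $n$. Choosing first $K$ and then $t_0$ and $\eta$ shows that the displayed difference is $o_P(1)$.

*Step 3: the padding term.* The variable $\Gamma a_1^*\theta$ has mean $r\theta/(n+r)=o(n^{-1/2})$. The rest of $\Gamma\beta^*$ is at most $O_P(1)$ times

$$
\Pi=\sum_{l\le n}\frac{m_lJ_l}{n_l}\,\frac{\Gamma}{W_{l+1}} .
$$

Put $x_l=n_ls_l/r$. Given $C$, the variables $J_l$ and $\Gamma/W_{l+1}$ are independent. If $Y$ is binomial with parameters $n_l-1$ and $s_l$, then

$$
\mathbb E[\Gamma/W_{l+1}\mid C]=\mathbb E[r/(r+Y)]\le1\wedge x_l^{-1}.
$$

By the Cauchy–Schwarz inequality,

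$$
m_ls_l\le\omega(c_l)^{1/2}H(c_l)^{(1+\varepsilon)/2}\le\omega(c_l)^{1/2}(K_nrx_l/n)^{(1+\varepsilon)/2}.
$$

With $\phi(x)=\min(x^{(1+\varepsilon)/2},x^{-(1-\varepsilon)/2})$, we obtain

$$
\mathbb E[\Pi\mid C]\le\Big(\frac{K_nr}{n}\Big)^{(1+\varepsilon)/2}\sum_l\omega(c_l)^{1/2}\frac{\phi(x_l)}{n_l}.
$$

The factor in front is $O_P(n^{-1/2})$ by (3.1).

The intervals $[(1-1/n_l)x_l,x_l]$ have disjoint interiors, and $\phi(x)/x$ is decreasing and integrable on $(0,\infty)$. Each $\phi(x_l)/n_l$ is at most the integral of $\phi(x)/x$ over the $l$th interval. The terms with $c_l\ge t_0$ therefore contribute at most a constant times $\omega(t_0)^{1/2}$. For $c_l<t_0$, the intervals lie above $n_\kappa S(t_0-)/r\to\infty$, so these terms contribute $o_P(1)$. Hence $\Gamma\beta^*=o_P(n^{-1/2})$.

*Step 4: conclusion.* Lemma 2(a) now gives

$$
\sqrt n(\theta^*-\theta)=\frac1{\sqrt n}\sum_i\psi_i+\frac1{\sqrt n}\sum_i(E_i-1)\psi_i+o_P(1).
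$$

Under $P^*$, the second term converges in distribution to $\mathcal N(0,\sigma^2)$ for almost every sequence of observations (van der Vaart and Wellner, 1996, Lemma 2.9.5). The remainder tends to zero in $P^*$-probability, in probability. Convergence of the quantiles gives (3.2). $\square$

**Proof of Corollary 2.** Let $\Psi(Q)$ denote $\mathrm{Gi}(Q)$ or $-L_Q(p)$. It suffices to find an $F$-integrable function $\varphi$ that attains its minimum at some $x_0\ge0$ and satisfies

$$
\Psi(Q)>\Psi(F)\quad\Longrightarrow\quad\int\varphi\,dQ>\int\varphi\,dF\tag{A.4}
$$

for all finitely supported $Q$. Indeed, take $V=\varphi(T)-\varphi(x_0)$. Then $\theta^*=\int\varphi\,dF^*_{x_0}-\varphi(x_0)$. If the confidence limit fails, then $P^*(\Psi(F^*_{x_0})\le\Psi(F))\le\alpha$. By (A.4), this implies $P^*(\theta^*\le\theta)\le\alpha$, and Theorem 1 applies.

For the Gini index, let $g_0=\mathrm{Gi}(F)<1$ and $\varphi(x)=\int_0^x(1-g_0-2S)\,dt$. This function is convex and eventually increasing, so it attains its minimum. If $\mathrm{Gi}(Q)>g_0$ and $S_Q$ is the survival function of $Q$, then

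$$
0<\int\big[(1-g_0)(S_Q-S)-(S_Q^2-S^2)\big]dt\le\int(1-g_0-2S)(S_Q-S)\,dt=\int\varphi\,d(Q-F).
$$

For the Lorenz curve, let $z=F^{-1}(p)$, $\ell=L_F(p)$ and $\varphi(x)=(z-x)^++\ell x$. This function is minimal at $z$. We have

$$
\int_0^pQ^{-1}(u)\,du\ge pz-\int(z-x)^+\,dQ(x),
$$

with equality for $Q=F$. Hence $L_Q(p)<\ell$ implies $\int\varphi\,dQ>pz=\int\varphi\,dF$. $\square$

## B Auxiliary Lemmata

In this section and the next, the censoring times are fixed. The intervals $[w_{l+1},w_{l+1}+s_l]$ have disjoint interiors, and $s_l\le1\le w_{l+1}$. Comparison with an integral gives

$$
\sum_{l<\kappa}s_lw_{l+1}^{-q}\lesssim w_\kappa^{1-q}\qquad(q>1,\ \kappa\le n+1).\tag{B.1}
$$

Each $W_k$ is a sum of independent variables, each of which is the product of a Bernoulli and a standard exponential variable. Hence (II) applies, and $\mathbb Ee^{-tW_k}\le e^{-tw_k+t^2w_k}$ for $t\ge0$. Taking $t=1/4$, we obtain

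$$
\|W_k-w_k\|_p\lesssim\sqrt{w_k},\qquad P(W_k<w_k/2)\le e^{-w_k/16}.\tag{B.2}
$$

**Lemma 3.** *For $1\le\kappa\le n+1$ and $p\ge2$,*

$$
\Big\|\max_{k\le\kappa}|\log(a_k^*/a_k)|\Big\|_p\lesssim w_\kappa^{-1/2}.
$$

**Proof.** Let $W$ be one of the $W_k$, with mean $w$, and let $E$ be an independent standard exponential variable. Put $\chi(x)=\mathbb E\log(1+E/x)$, so that $|\chi(x)-1/x|\le x^{-2}$. We claim that

$$
\|\log(W/w)\|_p\lesssim w^{-1/2},\qquad\|\log(1+E/W)\|_p\lesssim w^{-1},\qquad\|\chi(W)-1/w\|_p\lesssim w^{-3/2}.\tag{B.3}
$$

On $\{W\ge w/2\}$, the three variables are bounded in absolute value by $2|W-w|/w$, by $2E/w$ and by $(4+2|W-w|)/w^2$, respectively. The first part of (B.2) then applies. On $\{W<w/2\}$, use $W\ge E_{n+1}$. Restricted to this event, each variable is dominated by one with $L^{2p}$ norm $\lesssim1+\log w$. The Cauchy–Schwarz inequality and the second part of (B.2) make this contribution exponentially small in $w$. This proves (B.3).

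With $y_l=\log(1+J_l/W_{l+1})$, we have

$$
\log\frac{a_k^*}{a_k}=\log\frac{w_1}{W_1}+\sum_{l<k}\big(y_l-s_l\chi(W_{l+1})\big)+\sum_{l<k}\big(s_l\chi(W_{l+1})-\log(1+s_l/w_{l+1})\big).
$$

The first term is covered by (B.3). By (B.3) and (B.1), the maximum of the last sum has $L^p$ norm

$$
\lesssim\sum_{l<\kappa}s_lw_{l+1}^{-3/2}\lesssim w_\kappa^{-1/2}.
$$

For the middle sum, let $\mathcal H_l$ be generated by the padding weights and by $(E_i,T_i)$ for $l\le i\le n$. Then $y_l$ is $\mathcal H_l$-measurable and $\mathbb E[y_l\mid\mathcal H_{l+1}]=s_l\chi(W_{l+1})$. The summands are thus martingale differences as $l$ decreases. By (B.3),

$$
\big\|\mathbb E[y_l^2\mid\mathcal H_{l+1}]\big\|_{p/2}\lesssim s_lw_{l+1}^{-2},\qquad\mathbb Ey_l^p\lesssim s_lw_{l+1}^{-p}.
$$

So (II) and (B.1) bound the $L^p$ norm of the maximum of the sums over $k\le l<\kappa$ by a constant times $w_\kappa^{-1/2}$. Every sum over $l<k$ is a difference of two such sums. $\square$

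For independent centred variables $\zeta_i$ and $u>0$, write

$$
B(u)=\sum_i\mathbb E(\zeta_i-u)^+,\qquad Q(u)=\sum_i\mathbb E(\zeta_i\wedge u)^2 .
$$

**Lemma 4.** *If $\zeta_i\ge-u$ for all $i$, then*

$$
P\Big(|\zeta|\le u,\ \sum_i\zeta_i\ge-u\Big)\le4\exp\Big(-\frac{B(u)}{4u}-\frac{Q(u)}{5u^2}\Big).
$$

**Proof.** By scaling, take $u=1$. For $|x|\le1$, the number $y=x/4-x^2$ satisfies $y\le1/64$ and $y^2\le25x^2/16$. Hence

$$
e^y\le1+y+0.51y^2\le1+x/4-x^2/5.
$$

Apply this to $x=\zeta_i\wedge1$, whose mean is $-\mathbb E(\zeta_i-1)^+$. Independence gives

$$
\mathbb E\exp\Big(\sum_i\big[\tfrac14(\zeta_i\wedge1)-(\zeta_i\wedge1)^2\big]\Big)\le e^{-B(1)/4-Q(1)/5}.
$$

On the event in question, the exponent on the left is at least $-5/4$. Markov's inequality completes the proof. $\square$

**Lemma 5.** *A log-concave density $f$ on $\mathbb R$ with mean $\bar x$ and standard deviation $\varsigma$ satisfies $f(x)\le3/\max(\varsigma,|x-\bar x|)$.*

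**Proof.** We have $f\le1/\varsigma$ (Lovász and Vempala, 2007, Lemma 5.5). A mode $x_0$ satisfies $|x_0-\bar x|\le\sqrt3\,\varsigma$ (Johnson and Rogers, 1951). Unimodality gives $|x-x_0|f(x)\le1$. Thus $|x-\bar x|f(x)\le1+\sqrt3$. $\square$

## C Linearization by Truncation

The following proposition is the main step. We truncate the values at a level that balances the standard deviation of the small part against the mean of the large part. The small part is treated as a martingale transform, and the large part by positivity.

**Proposition 1.** *Let $\rho\in(0,1/6)$, $0<\theta<\infty$ and $N\ge6$. There are a number $\lambda\ge\beta>0$ and independent centred variables $\zeta_1,\dots,\zeta_n\ge-\beta$, not depending on the weights, with the following properties.*

*(a) Outside an event of probability $\lesssim N^{-1}$,*

$$
\theta^*-\theta\le\sum_{i=1}^nE_i\zeta_i-E_{n+1}\beta+8N^{2\rho-1/2}(\lambda\vee|\zeta|).
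$$

*(b) If $\beta<u\le\lambda/2$, then $B(u)\ge\lambda/8$ or $Q(u)\ge\lambda^2/4$.*

**Proof.** *Step 1: construction.* For $\lambda\ge\beta$, split $V=V'+V''$ with $V'=V\wedge(\lambda/a(T))$. Primes and double primes mark the quantities of Section 2 formed from $V'$ and $V''$. These quantities are linear in the value, so $\theta^*=\theta'^*+\theta''^*$ and $\beta=\beta'+\beta''$. Put

$$
\zeta_i'=\zeta_i^{V'},\qquad U_i=a(T_i)\delta_iV_i'',\qquad\mu_i=\mathbb EU_i,\qquad\mu=\sum_i\mu_i,
$$

and define

$$
\zeta_i=\zeta_i'+U_i-\mu_i .
$$

Since $a$ is nondecreasing, $a_km_k'\le\lambda$. Lemma 2 gives

$$
-\beta'\le\zeta_i'\le\lambda,\qquad\mu_i\le\beta'',\qquad\theta''=\mu+r\beta''.\tag{C.1}
$$

Thus the $\zeta_i$ are independent, centred and at least $-\beta$. If $U_i>0$, then $\delta_i=1$ and $a(T_i)V_i'=\lambda$. Lemma 2(b) then gives

$$
\zeta_i'\ge\lambda-\beta'\ge0,\qquad\zeta_i\ge U_i+\lambda-\beta\qquad\text{on }\{U_i>0\}.\tag{C.2}
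$$

The function

$$
f(\lambda)=\Big(\sum_i\mathbb E\zeta_i'^2\Big)^{1/2}+\mu
$$

is continuous in $\lambda$. It is $O(\sqrt\lambda)$ as $\lambda\to\infty$, because $\mathbb E\zeta_i'^2\le\lambda\,\mathbb E|\zeta_i'|\le2\lambda\beta$ and $\mu\le\theta$. Let $\lambda$ be the smallest number in $[\beta,\infty)$ with $f(\lambda)\le\lambda$.

*Step 2: proof of (b).* Here $\lambda>\beta$, so $f(\lambda)=\lambda$. Since $\lambda-\beta\ge u$, (C.2) gives $U_i\le(\zeta_i-u)^+$, and hence $\mu\le B(u)$.

Considering the cases $U_i=0$ and $U_i>0$ separately shows that $|\zeta_i'|\le|\zeta_i\wedge\lambda|+\mu_i$. Also,

$$
(\zeta_i\wedge\lambda)^2\le(\zeta_i\wedge u)^2+2\lambda(\zeta_i-u)^+ .
$$

Minkowski's inequality now gives

$$
\lambda=f(\lambda)\le\big(Q(u)+2\lambda B(u)\big)^{1/2}+2B(u).
$$

If $B(u)<\lambda/8$, this forces $Q(u)\ge5\lambda^2/16$.

*Step 3: exceptional events.* Let $\kappa=k(\tau)$ and $\eta=N^{\rho-1/2}$. Then $w_\kappa\ge N$. Moreover, $m_l=0$ for $l\ge\kappa$ and $Z_k=0$ for $k>\kappa$, and the same holds for $V'$ and $V''$. Define

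$$
h_k=\Big(\frac{a_k^*}{a_k}-1\Big)\mathbf 1\Big\{\Big|\frac{a_k^*}{a_k}-1\Big|\le2\eta\Big\},\qquad b_l=\frac{a_lm_l'}{w_{l+1}} .
$$

Note that $b_l\le\lambda/N$ and $\sum_lb_ls_l\le\lambda$. We claim that the following statements all hold outside an event of probability $\lesssim N^{-1}$:

1. $\max_{k\le\kappa}|\log(a_k^*/a_k)|\le\eta$;
2. $W_{l+1}\le(1+\eta)w_{l+1}$ for all $l<\kappa$ with $J_l>0$;
3. $|\sum_kh_ka_kZ_k'|\le N^\rho\eta\lambda$;
4. $|\sum_lb_l(J_l-s_l)|\le\eta\lambda$ and $E_{n+1}\le N^\rho$;
5. $\sum_iE_i(U_i\wedge\lambda)\le N^\rho\lambda$;
6. $\sum_i(E_i-1)\mu_i+(E_{n+1}-1)\beta''\le N^\rho\sqrt{\beta''\lambda}$.

Take $p=2/\rho$. By Markov's inequality, $\|Y\|_p\lesssim x$ implies $P(|Y|>N^\rho x)\lesssim N^{-2}$. Statement 1 thus follows from Lemma 3.

The variables $J_l$ and $W_{l+1}$ are independent. By (B.2) and (B.1), statement 2 fails with probability

$$
\lesssim\sum_{l<\kappa}s_l(\eta^2w_{l+1})^{-p/2}\lesssim N^{1-p\rho}=N^{-1}.
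$$

For statement 3, use the filtration whose $k$th $\sigma$-field is generated by all weights and by the paths of $(\mathbf 1\{T_i\le t\},V_i\mathbf 1\{T_i\le t\})$ up to time $c_k$. The $a_kZ_k'$ are martingale differences and $(h_k)$ is predictable. By (I) and (II),

$$
\Big\|\sum_kh_ka_kZ_k'\Big\|_p\lesssim\eta\Big\|\sum_iE_i\zeta_i'\Big\|_p\lesssim\eta\lambda,
$$

since $|\zeta_i'|\le\lambda$ and $\sum_i\mathbb E\zeta_i'^2\le\lambda^2$.

Inequality (II) also bounds the $L^p$ norms of the sums in statements 4, 5 and 6. The bounds are constant multiples of $\lambda N^{-1/2}$, $\lambda$ and $\sqrt{\beta''\lambda}$, respectively. For the last two we use $\mu\le\lambda$ and $\mu_i\le\beta''\le\lambda$. The bound on $E_{n+1}$ is immediate.

From now on, assume statements 1–6 and write $\Lambda=\lambda\vee|\zeta|$.

*Step 4: the small values.* Statements 1, 2 and 4 give

$$
\beta'^*\ge e^{-2\eta}\Big(a_1\theta'+\sum_lb_lJ_l\Big)\ge e^{-2\eta}(\beta'-\eta\lambda)\ge\beta'-3\eta\lambda .
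$$

By statement 1, $a_k^*=(1+h_k)a_k$ for $k\le\kappa$. Also $\Gamma\beta'^*\ge E_{n+1}\beta'^*$. Lemma 2 and statements 3 and 4 therefore yield

$$
\theta'^*-\theta'\le\sum_iE_i\zeta_i'-E_{n+1}\beta'+4N^\rho\eta\lambda.\tag{C.3}
$$

*Step 5: the large values.* By (C.2), $U_i\le|\zeta|$, so $U_i\le(U_i\wedge\lambda)\Lambda/\lambda$. Statements 1 and 5 give

$$
\theta''^*\le e^\eta\sum_iE_iU_i\le\sum_iE_iU_i+2N^\rho\eta\Lambda .
$$

Subtract $\theta''=\mu+r\beta''$ and use statement 6. This gives

$$
\theta''^*-\theta''\le\sum_iE_i(U_i-\mu_i)-E_{n+1}\beta''+2N^\rho\eta\Lambda+\Delta,\tag{C.4}
$$

where $\Delta=N^\rho\sqrt{\beta''\lambda}-(r-1)\beta''$. We show that $\Delta\le2\eta\lambda$.

If $r>N/3$, then $r-1\ge N/6$. Maximizing over $\beta''$ gives

$$
\Delta\le\frac{N^{2\rho}\lambda}{4(r-1)}\le\frac32\eta^2\lambda .
$$

If $r\le N/3$, put $\pi=P(T\ge\tau)$. Then $n_\kappa\pi=N-r>0$, so $\kappa\le n$. For $l<\kappa$ we have $a_l\le1/n_l$, $w_{l+1}\ge n_{l+1}\pi$ and $m_l''s_l\le\theta''$. Hence

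$$
\beta''\le\theta''\Big(\frac1n+\frac1\pi\sum_{l<\kappa}\frac1{n_ln_{l+1}}\Big)\le\frac{\theta''}{n_\kappa\pi}=\frac{\mu+r\beta''}{N-r}.
$$

Thus $\beta''\le\mu/(N-2r)\le3\lambda/N$, and $\Delta\le\sqrt3\,\eta\lambda$.

Adding (C.3) and (C.4) proves (a). $\square$
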